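\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp Entropy Laws in Multiparticle Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest entropy that an energy condition allows is determined for the Fock quantization of the flat Friedmann--Lema\^{\i}tre--Robertson--Walker constraint with $d$ coupled matter modes. Under the dominant energy condition, the entropy of the $p$ most populated modes grows with the logarithm of the volume at the maximal rate $\min\{p/2,\,(d-p)/2+(2p-d)/\pi\}$. The remainder is explicit, and the rate is attained for every $p$ and $d$.
\end{abstract}

\section{Introduction. Thermodynamics from an energy condition}

Consider the metric $ds^2=dt^2-a^2(t)\,d\mathbf x^2$ with comoving volume $V_0$ and physical volume $V=V_0a^3$. Its dynamics in General Relativity is given by the Hamiltonian constraint\footnote{We set $8\pi G/3=c=\hbar=k_B=1$. The index $I$ marks initial values.}
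\begin{equation}
p_a^2-4V_0^2a^4\rho(a)=0,
\end{equation}
where $\rho$ is the energy density. Quantization gives the Wheeler--DeWitt equation \cite{wdw}
\begin{equation}\label{wdw}
\partial_a^2\Psi+M^2(a)\Psi=0,\qquad M=2V_0a^2\rho^{1/2},\qquad \Psi=\overline\Psi .
\end{equation}
This oscillator can be quantized again in a Fock space whose quanta are universes. In solvable models with a massless scalar field the created quanta have a Planck spectrum \cite{third}. Glinka \cite{glinka} allowed an arbitrary $\rho(a)$ and started from the vacuum at $a_I$. He derived an entropy and a temperature from the occupation number
\begin{equation}\label{sudden}
n=\frac14\left(\frac{M}{M_I}+\frac{M_I}{M}\right)-\frac12 ,
\end{equation}
and conjectured that the construction extends to general gravitational fields.

Formula (\ref{sudden}), however, is the value for a sudden jump of $M$. The two Bogoliubov coefficients in \cite{glinka} carry the same phase, while their equations rotate them in opposite senses. They are therefore a solution only for constant $M$. The true $n$ depends on the whole history. Visser \cite{visser} proved the general bound $n\le\sinh^2(\frac12\int|d\ln M|)$, which reduces to (\ref{sudden}) for monotone $M$. Under the dominant energy condition it permits $n\sim V^{2/3}$. Recent sum rules \cite{ageeva} address a different question, namely lower bounds on integrated spectra.

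If matter is quantized too, $\Psi$ has $d$ components and $\rho(a)$ is a positive definite real symmetric $d\times d$ matrix. Its values at different $a$ need not commute. The pressure is $P=-\partial(V\rho)/\partial V$. We call a Lipschitz history $\rho(a)$ \emph{admissible} if, almost everywhere and as quadratic forms,
\begin{equation}\label{ec}
w_-\rho\le P\le w_+\rho ,\qquad\text{with constants }-1\le w_-\le w_+\le1 .
\end{equation}
The case $w_\pm=\pm1$ is the dominant energy condition. It holds, for example, in finite truncations of models with anisotropies and scalar fields whose potential is nonnegative. Three questions present themselves.
\begin{itemize}
\item \emph{What replaces (\ref{sudden}) if only the initial and final densities are known?}
\item \emph{Can coupled modes acquire more entropy than independent ones?}
\item \emph{How much of that entropy can be concentrated in a given number of modes?}
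\end{itemize}

This paper answers all three. Let $S_p$ be the entropy of the $p$ most populated modes. Let $\bar w$ be the mean equation of state, defined by $\det\rho/\det\rho_I=(V/V_I)^{-(1+\bar w)d}$. Under the dominant energy condition we prove
\begin{align}
S_p&\le\Gamma(p,d)\ln\frac V{V_I}+16p\,\varepsilon,
\qquad \Gamma(p,d)=\min\left\{\frac p2,\ \frac{d-p}2+\frac{2p-d}\pi\right\},\label{intro1}\\
S_d&\le\frac d\pi\cos\frac{\pi\bar w}2\,\ln\frac V{V_I}+16d\,\varepsilon .\label{intro2}
\end{align}
The quantity $\varepsilon$, defined in (\ref{eps}), stays bounded if any radiation, dust or vacuum energy is present. Both leading terms are attained up to an additive constant per mode. For the model of \cite{glinka}, where $d=1$, the maximal growth is thus $n\sim V^{1/\pi}$.

For one oscillator the mechanism behind the constant $1/\pi$ is classical. It is square-wave resonance, familiar from the pumping of a swing \cite{swing} and from sharp bounds on embedded eigenvalues \cite{embedded}. The use of phase-space volumes to measure bosonic entropy follows \cite{bhy}. To our knowledge, the laws (\ref{intro1}) and (\ref{intro2}) for noncommuting modes are new, as is the matrix inequality (\ref{pi}) behind the first of them.

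\section{Constraints, squeezing, and partial isometries}

Let $\alpha=\ln(a/a_I)$ run over $[0,L]$, so that $\ln(V/V_I)=3L$. A prime means $d/d\alpha$, and a scalar stands for that multiple of the unit matrix. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

\paragraph{The Fock basis.}
Since $\rho'=-3(\rho+P)$, condition (\ref{ec}) is equivalent to
\begin{equation}\label{ec2}
2b_-M^2\le(M^2)'\le2b_+M^2,\qquad b_\pm=\tfrac12(1-3w_\mp)\in[-1,2].
\end{equation}
Put $\Delta=b_+-b_-=\frac32(w_+-w_-)\le3$ and
\[
\Omega=aM=2V\rho^{1/2},\qquad B=M^{-1/2}M'M^{-1/2}.
\]
The identities $M'=\int_0^\infty e^{-tM}(M^2)'e^{-tM}dt$ and $M=\int_0^\infty2M^2e^{-2tM}dt$ turn (\ref{ec2}) into
\begin{equation}\label{B}
b_-\le B\le b_+,\qquad \Omega'=\Omega^{1/2}(B+1)\Omega^{1/2}\ge0 .
\end{equation}
In particular $\|B\|\le2$ and $\|B+1\|\le3$. The smallest eigenvalue $\omega$ of $\Omega$ obeys $\omega\ge\omega_Ie^{3(1-w_+)\alpha/2}$. All remainders will be measured by
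\begin{equation}\label{eps}
\varepsilon=\frac1{\omega_I}+\int_0^L\frac{d\alpha}{\omega}.
\end{equation}
For $w_+<1$ we have $\varepsilon\le\omega_I^{-1}\bigl(1+\frac2{3(1-w_+)}\bigr)$. For $w_+=1$, $\varepsilon$ is bounded uniformly in $L$ whenever $\rho$ is bounded below by a positive multiple of $a^{-\gamma}$ with $\gamma<6$.

As in \cite{glinka}, the annihilation operators at scale factor $a$ are $G=(x+iy)/\sqrt2$, where $x=M^{1/2}\Psi$ and $y=M^{-1/2}\partial_a\Psi$. Their equations are linear, so it suffices to study classical solutions $z=x+iy\in\mathbb C^d$. With $N=(M^{1/2})'M^{-1/2}$, equation (\ref{wdw}) becomes
\[
x'=\Omega y+Nx,\qquad y'=-\Omega x-N^Ty.
\]
In a real eigenbasis of $\Omega$, with eigenvalues $\omega_i$, one has $N_{ij}=B_{ij}\sqrt{\omega_i}/(\sqrt{\omega_i}+\sqrt{\omega_j})$. Hence
\begin{equation}\label{z}
z'=(-i\Omega+R)z+\tfrac12B\bar z,\qquad
R_{ij}=\frac{\sqrt{\omega_i}-\sqrt{\omega_j}}{2(\sqrt{\omega_i}+\sqrt{\omega_j})}\,B_{ij}.
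\end{equation}
The matrix $R$ is real and antisymmetric, and $\|R\|_2\le\frac12\|B\|_2$.

The map $z(0)\mapsto z(L)$ is symplectic. By the Bloch--Messiah decomposition \cite{bm} it has the form
\[
z\mapsto U_1\bigl(\cosh r\;U_2z+\sinh r\;\overline{U_2z}\bigr),
\]
with $U_1,U_2$ unitary and $r=\mathrm{diag}(r_1,\dots,r_d)$, $r_1\ge\dots\ge r_d\ge0$. In the initial vacuum the matrix $\langle G_i^\dagger G_j\rangle$ at $\alpha=L$ has the eigenvalues $n_j=\sinh^2r_j$. Define\footnote{The quantity $\ln(2n+1)$ is the R\'enyi-2 entropy of a thermal mode with occupation number $n$. The entropy in \cite{glinka} is its negative. The von Neumann entropy of the mode exceeds it by at most $1-\ln2$.}
\begin{equation}\label{S}
S_p=\sum_{j\le p}\ln(2n_j+1),\qquad \Sigma_p=2\sum_{j\le p}r_j .
\end{equation}
Since $2n_j+1=\cosh 2r_j$, we have $\Sigma_p-p\ln2\le S_p\le\Sigma_p$.

\paragraph{Entropy as a volume.}
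Let $Z(\alpha)$ be the $d\times p$ matrix of solutions of (\ref{z}) whose initial value consists of the first $p$ columns of $U_2^{-1}$. Put $g=Z^*Z$. Then
\[
g(0)=1,\qquad g(L)=\mathrm{diag}(e^{2r_1},\dots,e^{2r_p}),\qquad g'=\tfrac12\bigl(Z^TBZ+Z^*B\bar Z\bigr).
\]
The derivative is real. So $g$ is the real Gram matrix of $p$ solutions that are independent over $\mathbb R$, and it is positive definite. Set
\[
W=Zg^{-1}Z^T,\qquad E=Zg^{-1}Z^*,\qquad T=\tfrac12(W+W^*).
\]
Then $W^T=W$, and $WW^*=E$ is an orthogonal projection of rank $p$. Thus \emph{$W$ is a partial isometry of rank $p$}. Integrating $(\ln\det g)'=\re\tr BW$ gives the exact formula
\begin{equation}\label{vol}
\Sigma_p=\int_0^L\tr(BT)\,d\alpha .
\end{equation}
Differentiating $W$ gives
\begin{equation}\label{W}
W'=-i(\Omega W+W\Omega)+Y,\qquad Y=[R,W]+\tfrac12Y_0,\qquad Y_0=EB+(1-E)B\bar E-WBW .
\end{equation}
The first two terms of $Y_0$ are orthogonal in the Hilbert--Schmidt product, so $\|Y_0\|_2\le2\|B\|_2$. Each of the three terms has rank at most $p$. Therefore
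\begin{equation}\label{Y}
\|Y\|_2\le2\|B\|_2\le4\sqrt d,\qquad\|Y_0\|_1\le6p .
\end{equation}

\paragraph{Averaging of the moments.}
We now show that the integral of every moment $\tr W^k$ is small, without any assumption on the ratios of the frequencies. The reason is that the first term of (\ref{W}) continues to a contraction in imaginary time. A related use of analyticity in a phase appears in \cite{ab}. For $k\ge1$ put
\[
W_t=e^{-t\Omega}We^{-t\Omega},\qquad\Phi_k=\int_0^\infty\tr W_t^k\,dt .
\]
Since $\|W_t\|\le e^{-2t\omega}$, we have $|\Phi_k|\le d/(2\omega_I)$. By (\ref{W}),
\begin{equation}\label{Wt}
W_t'=i\partial_tW_t+e^{-t\Omega}Ye^{-t\Omega}+(e^{-t\Omega})'We^{-t\Omega}+e^{-t\Omega}W(e^{-t\Omega})' .
\end{equation}
In the eigenbasis of $\Omega$, equation (\ref{B}) gives
\[
\bigl|(e^{-t\Omega})'_{ij}\bigr|=\sqrt{\omega_i\omega_j}\,
\left|\frac{e^{-t\omega_i}-e^{-t\omega_j}}{\omega_i-\omega_j}\right||(B+1)_{ij}|\le\frac{|(B+1)_{ij}|}{e},
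\]
with the limit understood for equal eigenvalues. Here we used $\sqrt{\omega_i\omega_j}\,|\ln(\omega_i/\omega_j)|\le|\omega_i-\omega_j|$ and $se^{-s}\le1/e$. Hence $\|(e^{-t\Omega})'\|_2\le3\sqrt d/e$.

Insert (\ref{Wt}) into $\Phi_k'=k\int_0^\infty\tr(W_t^{k-1}W_t')\,dt$. The first term integrates to $-i\tr W^k$. The Cauchy--Schwarz inequality for the other terms yields
\[
|\Phi_k'+i\tr W^k|\le k\int_0^\infty\Bigl(4d\,e^{-2kt\omega}+\frac{6d}e\,e^{-(2k-1)t\omega}\Bigr)dt\le\frac{5d}\omega .
\]

For $k=1$ the factor $d$ can be replaced by $p$. Take $\Phi=\tr(\Omega^{-1}W)$, so that $|\Phi|\le p/\omega_I$. Formulas (\ref{B}) and (\ref{z}) give
\[
(\Omega^{-1})'+[\Omega^{-1},R]=-\Omega^{-1}-\tfrac12(\Omega^{-1}B+B\Omega^{-1}),
\]
a matrix of norm at most $3/\omega$. With $\|W\|_1=p$ and (\ref{Y}) we get $|\Phi'+2i\tr W|\le6p/\omega$. Integrating both estimates, we conclude that \emph{every admissible history satisfies}
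\begin{equation}\label{mom}
\left|\int_0^L\tr W\,d\alpha\right|\le3p\,\varepsilon,\qquad
\left|\int_0^L\tr W^k\,d\alpha\right|\le5d\,\varepsilon\quad(k\ge1).
\end{equation}

\paragraph{A trace inequality.}
To use (\ref{mom}), we must bound $\|T\|_1$ by a constant plus moments of $W$. In this step $W$ is any $d\times d$ partial isometry of rank $p$, and $\ell=d-p$. Choose a $d\times\ell$ matrix $J$ with
\[
J^*J=1,\qquad JJ^*=1-WW^*,\qquad J^*W=0.
\]
For $0<u<1$ define
\[
X_\pm=(1\pm iuW)^{-1}J,\qquad K_\pm=WX_\pm,\qquad D_\pm=(1-W^*W)X_\pm,\qquad Q=K_-^*K_+ .
\]
From $X_\pm=J\mp iuK_\pm$ and $J^*K_\pm=0$ we obtain
\[
X_-^*X_+=1-u^2Q,\qquad X_\pm^*X_\pm=1+u^2K_\pm^*K_\pm .
\]
Since $W^*W$ is a projection, $X_\sigma^*X_{\sigma'}=K_\sigma^*K_{\sigma'}+D_\sigma^*D_{\sigma'}$ for all signs $\sigma,\sigma'$. Comparing the two expressions gives
\begin{equation}\label{pick}
(1+u^2)Q=1-D_-^*D_+,\qquad(1-u^2)K_\pm^*K_\pm=1-D_\pm^*D_\pm .
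\end{equation}
These are instances of the kernel identity for the characteristic function of a contraction \cite{nf}. Let $\kappa=\frac12(\|D_+\|_2^2+\|D_-\|_2^2)$. Apply $\|A^*C\|_1\le\frac12(\|A\|_2^2+\|C\|_2^2)$ to $D_-^*D_+$ and to $K_-^*K_+$. Then (\ref{pick}) gives
\[
(1+u^2)\|Q\|_1\le\ell+\kappa,\qquad(1-u^2)\|Q\|_1\le\ell-\kappa .
\]
Adding these, we find $\|Q\|_1\le\ell$.

Next use the factorization
\[
1-u^2+2iuT=(1+iuW)(1+iuW^*)-u^2JJ^*.
\]
Its determinant is $\det(1+iuW)\det(1+iuW^*)\det(1-u^2X_-^*X_+)$. The first two factors together have modulus $|\det(1+u^2W^2)|$. The last is $\det(1-u^2+u^4Q)$. An $\ell\times\ell$ matrix $A$ obeys $|\det A|\le(\|A\|_1/\ell)^\ell$, so
\begin{equation}\label{det}
|\det(1-u^2+2iuT)|\le|\det(1+u^2W^2)|\,(1-u^2+u^4)^\ell .
\end{equation}
For $\ell=0$ the last factor is absent.

For real $\lambda$ one has $|\lambda|=\frac2\pi\int_0^\infty\ln|1+i\lambda/s|\,ds$. Substitute $s=(1-u^2)/2u$ and sum over the eigenvalues of $T$:
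\[
\|T\|_1=\int_0^1\ln\frac{|\det(1-u^2+2iuT)|}{(1-u^2)^d}\,d\mu(u),\qquad d\mu=\frac{1+u^{-2}}\pi\,du .
\]
Now insert (\ref{det}) and expand the logarithms. Since $\int u^{2k}d\mu=4k/[\pi(4k^2-1)]$, the series converge absolutely, and $-\int\ln(1-u^2)\,d\mu=2/\pi$.

It remains to evaluate $I=\int\ln(1-u^2+u^4)\,d\mu$. The matrix $W=\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$ gives equality in (\ref{det}) and has $W^2=0$ and $\|T\|_1=1$. Hence $1=4/\pi+I$. We have proved that \emph{every partial isometry of rank $p$ in dimension $d$ satisfies}
\begin{equation}\label{pi}
\left\|\frac{W+W^*}2\right\|_1\le(d-p)+\frac2\pi(2p-d)+\frac4\pi\sum_{k\ge1}\frac{(-1)^{k+1}}{4k^2-1}\re\tr W^{2k}.
\end{equation}
Equality holds for direct sums of a unitary matrix and nilpotent $2\times2$ blocks of the above form. This pairing resembles the optimal dimerization of a Peierls chain \cite{kl}.

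\section{Many-mode thermodynamics of quantum states}

\paragraph{Upper bounds.}
Let $b=\frac12(b_++b_-)$, so that $|b|\le2$ and $\|B-b\|\le\Delta/2$. Equations (\ref{vol}) and (\ref{mom}) give
\[
\Sigma_p\le6p\,\varepsilon+\frac\Delta2\int_0^L\|T\|_1\,d\alpha .
\]
If $2p\le d$, use $\|T\|_1\le\|W\|_1=p=2\Gamma(p,d)$. If $2p>d$, use (\ref{pi}), whose constant term is then $2\Gamma(p,d)$. The absolute values of the coefficients in its series sum to $2/\pi$. By (\ref{mom}) the series contributes at most $\frac32\cdot\frac2\pi\cdot5d\,\varepsilon<10p\,\varepsilon$. In both cases $\Sigma_p\le\Gamma(p,d)\,\Delta L+16p\,\varepsilon$.

For $p=d$ the final density gives more information. Assume $w_-<w_+$ and set
\begin{equation}\label{theta}
\bar b=\frac{1-3\bar w}2,\qquad\theta=\pi\,\frac{\bar b-b_-}\Delta=\pi\,\frac{w_+-\bar w}{w_+-w_-}.
\end{equation}
Since $\tr B=(\ln\det M)'$, we have $\int_0^L\tr(B-b_-)\,d\alpha=dL\,\Delta\theta/\pi$, and $\theta\in[0,\pi]$. From $0\le B-b_-\le\Delta$ it follows that
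\begin{equation}\label{mult}
\tr(BT)\le b_-\tr T+\cos\theta\,\tr(B-b_-)+\Delta\tr(T-\cos\theta)_+ ,
\end{equation}
where the subscript $+$ denotes the positive part. Now $W$ is unitary, so $\tr(T-\cos\theta)_+=\sum_{k\ge0}c_k\re\tr W^k$. Here $c_k$ are the cosine coefficients of $(\cos\phi-\cos\theta)_+$:
\[
c_0=\frac{\sin\theta-\theta\cos\theta}\pi,\qquad c_k=\frac2{\pi k}\int_0^\theta\sin\phi\,\sin k\phi\,d\phi\quad(k\ge1).
\]
They satisfy $0\le c_1\le1$, and $|c_k|\le2/[\pi(k^2-1)]$ for $k\ge2$.

Integrate (\ref{mult}). The middle term and the term with $c_0$ add up to $(d/\pi)\Delta L\sin\theta$. The coefficient of $\re\tr W$ is $b_-+\Delta c_1\in[-1,2]$, so this term contributes at most $6d\,\varepsilon$. The terms with $k\ge2$ contribute at most $3\cdot\frac3{2\pi}\cdot5d\,\varepsilon<8d\,\varepsilon$. As $S_p\le\Sigma_p$, we have the following result.

\medskip\noindent
\textbf{Entropy laws.} \emph{For every admissible history and $1\le p\le d$,}
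\begin{equation}\label{law1}
S_p\le\Sigma_p\le\frac{w_+-w_-}2\,\Gamma(p,d)\ln\frac V{V_I}+16p\,\varepsilon .
\end{equation}
\emph{If $w_-<w_+$, then also}
\begin{equation}\label{law2}
S_d\le\Sigma_d\le\frac{w_+-w_-}2\,\frac d\pi\sin\left(\pi\frac{w_+-\bar w}{w_+-w_-}\right)\ln\frac V{V_I}+16d\,\varepsilon .
\end{equation}

For $w_\pm=\pm1$ these are (\ref{intro1}) and (\ref{intro2}). A remainder of this kind is necessary. For one stiff mode, $w_\pm=1$, the frequency $\omega$ is constant. If $\omega<\frac12$, then (\ref{z}) gives $S_1\sim\sqrt{1-4\omega^2}\,L$, although $\Delta=0$.

\paragraph{Extremal histories.}
Fix $w_-<\bar w<w_+$. We construct histories that are block diagonal, with blocks of size one or two. Put
\[
\nu=\omega_Ie^{(1+\bar b)\alpha},\qquad\tau=\int_0^\alpha\nu,\qquad\chi=\min\{\alpha,\,L-\alpha,\,1\}\,(1-c/\nu),
\]
where the constant $c$ will be chosen below. Note that $0<1+\bar b\le3$. If $\omega_I\ge3c$, then $0\le\chi\le1-c/\nu$ and $|\chi'|\le2$.

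For a given block, let $F(\tau)$ be a $\pi$-periodic real symmetric matrix with mean zero and $b_-\le\bar b+F\le b_+$. Let $C(\tau)$ be its periodic primitive with mean zero, and define the block by
\begin{equation}\label{ansatz}
\Omega=\nu+\chi\,C(\tau).
\end{equation}
For large $\omega_I$ this is positive and has $\varepsilon\le1$. It equals $\nu$ at both ends, so the mean equation of state is exactly $\bar w$.

Below, $O(1/\nu)$ has an absolute constant, independent of $c$ and $L$. From $\Omega'=\nu(1+\bar b+\chi F)+\chi'C$ we get
\[
\tfrac12M^{-1}(M^2)'M^{-1}=\tfrac12(\Omega^{-1}\Omega'+\Omega'\Omega^{-1})-1=\bar b+\chi F+O(1/\nu).
\]
Let $\delta=\min\{\bar b-b_-,\,b_+-\bar b\}$. The spectrum of $\bar b+\chi F$ lies inside $[b_-,b_+]$, at distance at least $(1-\chi)\delta\ge c\delta/\nu$ from the ends. Choose $c$ so that $c\delta$ exceeds the constant in $O(1/\nu)$. Then (\ref{ec2}) holds, and the history is admissible.

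Likewise $B=\bar b+\chi F+O(1/\nu)$. The eigenvalues of the block differ by $O(1)$, so $R=O(1/\nu)$. For $\xi=e^{i\tau}z$, equation (\ref{z}) becomes
\[
\xi'=-i\chi C\xi+\tfrac12e^{2i\tau}(\bar b+\chi F)\bar\xi+O(1/\nu)\xi ,
\]
where the last term is real-linear. At fixed $\chi$, the $\tau$-mean of the first two terms is $\chi\mathcal H\xi$, with
\[
\mathcal H\xi=\tfrac12\hat F\bar\xi,\qquad\hat F=\frac1\pi\int_0^\pi e^{2i\tau}F\,d\tau .
\]
The real-linear map $\mathcal H$ is symmetric and anticommutes with $i$. Its largest eigenvalue is therefore $\frac12\|\hat F\|$.

The oscillating rest has a bounded periodic primitive $\mathcal P$ in $\tau$, which is affine in $\chi$. The usual averaging substitution $\xi=(1+\mathcal P/\nu)\zeta$ \cite{km} gives
\[
\zeta'=\bigl(\chi\mathcal H+O(1/\nu)\bigr)\zeta .
\]
Without the error term, the propagator from $\alpha_1$ to $\alpha_2\ge\alpha_1$ has norm exactly $\exp\bigl(\frac12\|\hat F\|\int_{\alpha_1}^{\alpha_2}\chi\bigr)$. These norms multiply along consecutive intervals. By the Dyson series, the error term changes the full propagator by a relative amount at most $\exp\bigl(O(\int_0^L\nu^{-1})\bigr)-1$. This is below $\frac12$ for large $\omega_I$, uniformly in $L$. Since $\int_0^L\chi\ge L-1-c\int_0^L\nu^{-1}$, the largest squeezing parameter of the block satisfies
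\begin{equation}\label{block}
2r\ge\|\hat F\|\,L-\mathrm{const},
\end{equation}
with a constant depending only on $w_\pm$ and $\bar w$.

Two choices of $F$ suffice.
\begin{itemize}
\item A \emph{square wave} has size one. Take $\bar b+F=b_+$ where $\cos2\tau>\cos\theta$, and $\bar b+F=b_-$ elsewhere. By (\ref{theta}) the mean of $F$ is zero, and $\hat F=(\Delta/\pi)\sin\theta$.
\item A \emph{rotating block} has size two and is the familiar circularly polarized drive. It is used when $\bar w=\frac12(w_++w_-)$:
\[
F=\frac\Delta2\begin{pmatrix}\cos2\tau&\sin2\tau\\ \sin2\tau&-\cos2\tau\end{pmatrix},\qquad
\hat F=\frac\Delta4\begin{pmatrix}1&i\\ i&-1\end{pmatrix},\qquad\|\hat F\|=\frac\Delta2 .
\]
\end{itemize}

For (\ref{law2}) take $d$ square waves. For (\ref{law1}) take $\bar w=\frac12(w_++w_-)$, so that $\theta=\pi/2$. If $2p\le d$, use $p$ rotating blocks and set $F=0$ on the remaining modes. If $2p>d$, use $d-p$ rotating blocks and $2p-d$ square waves, which fill exactly $d$ modes. In each case there are $p$ driven blocks, and $\Sigma_p$ is at least the sum of their values (\ref{block}). Together with $S_p\ge\Sigma_p-p\ln2$, this proves the following.

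\medskip\noindent
\textbf{Sharpness.} \emph{Fix $w_-<\bar w<w_+$. There are constants $\omega_*$ and $c_*$, depending only on these three numbers, with the following property. For all $d$, $L$ and $\omega_I\ge\omega_*$, some admissible history with $\Omega(0)=\omega_I$, mean equation of state $\bar w$ and $\varepsilon\le1$ has $S_d$ at least the leading term of (\ref{law2}) minus $c_*d$. If $\bar w=\frac12(w_++w_-)$, then for every $p$ some such history has $S_p$ at least the leading term of (\ref{law1}) minus $c_*p$.}

\paragraph{Occupation number, temperature and entanglement.}
From now on assume the dominant energy condition. For $d=1$, the sharp replacement of (\ref{sudden}) is
\begin{equation}\label{one}
2n+1\le e^{16\varepsilon}\left(\frac V{V_I}\right)^{\frac1\pi\cos\frac{\pi\bar w}2}.
\end{equation}
At zero chemical potential the Bose--Einstein temperature $\Theta=M/\ln(1+1/n)$ satisfies $n\le\Theta/M\le n+\frac12$. So $2\Theta/M$ obeys the same bound, with the same sharp exponent.

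Formula (\ref{sudden}) errs in both directions. For a cosmological constant it gives $n\sim V^{2/3}$, whereas (\ref{law1}) with $w_\pm=-1$ shows that $n$ is bounded. For $\bar w=\frac13$ we have $M=M_I$, which in \cite{glinka} characterizes radiation and gives $n=0$. Yet admissible histories with the same endpoints reach $n\sim V^{\sqrt3/(2\pi)}$.

For several modes, $\Gamma(d,d)=d/\pi$, while $\Gamma(1,d)=\frac12$ for all $d\ge2$. Thus \emph{coupling cannot raise the maximal rate of the total entropy, but it raises the maximal growth of a single mode from $V^{1/\pi}$ to $V^{1/2}$}. At most half of the modes can have this larger rate, because $\Gamma(p,d)<p/2$ for $2p>d$.

The laws also fix the maximal entanglement. Select $j\le d/2$ final modes after an arbitrary unitary change of basis. Their R\'enyi-2 entanglement entropy with the other modes is $\mathcal E_j=\frac12\ln\det\sigma$, where $\sigma$ is their $2j\times2j$ covariance matrix, normalized to $1$ in the vacuum \cite{ags}. The full covariance matrix has eigenvalues $e^{\pm2r_i}$, so interlacing gives $\mathcal E_j\le\frac12\Sigma_{2j}$.

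Conversely, mix the modes $2i-1$ and $2i$ on a balanced beam splitter with orthogonal squeezing axes, as in \cite{wep}, and keep one output. Its covariance matrix has determinant $\cosh^2(r_{2i-1}+r_{2i})$. Doing this for $i\le j$ gives $\mathcal E_j\ge\frac12\Sigma_{2j}-j\ln2$. Hence \emph{for large $\omega_I$, the supremum over subsystems and over admissible histories with $\varepsilon\le1$ is}
\begin{equation}
\sup\mathcal E_j=\tfrac12\,\Gamma(2j,d)\ln\frac V{V_I}+O(j).
\end{equation}
As a function of $j$, this rate changes slope at $j=d/4$.

The error terms in (\ref{law1}) do not depend on $d$. The law therefore holds uniformly over all finite truncations of the matter and anisotropy sector that obey (\ref{ec}). The untruncated field theory envisaged in \cite{glinka} is not treated here. The extremal histories oscillate at twice the Wheeler--DeWitt frequency, and they serve to show what the energy condition permits rather than to model realistic matter. The rotating blocks also use a pressure that mixes matter states freely. It remains open whether a local potential $U(a,\varphi)$ of a scalar field can reach the single-mode exponent $\frac12$, or whether locality restores the value $1/\pi$.

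\begin{thebibliography}{99}
\bibitem{wdw} B.S. DeWitt, \textit{Phys. Rev.} \textbf{160}, 1113 (1967); J.A. Wheeler, in \textit{Battelle Rencontres}, Benjamin, New York (1968), p. 242.

\bibitem{third} M. McGuigan, \textit{Phys. Rev. D} \textbf{38}, 3031 (1988); V.A. Rubakov, \textit{Phys. Lett. B} \textbf{214}, 503 (1988); A. Hosoya and M. Morikawa, \textit{Phys. Rev. D} \textbf{39}, 1123 (1989). For a review see S. Robles-P\'erez, arXiv:2110.05785.

\bibitem{glinka} L.A. Glinka, \textit{Multiparticle Quantum Cosmology}, Ninth International Symposium Frontiers of Fundamental and Computational Physics, arXiv preprint (January 2008).

\bibitem{visser} M. Visser, \textit{Phys. Rev. A} \textbf{59}, 427 (1999). For refinements see P. Boonserm and M. Visser, arXiv:0801.0610.

\bibitem{ageeva} Yu.A. Ageeva and M.A. Stepanov, arXiv:2612.00124.

\bibitem{swing} B. Piccoli and J. Kulkarni, \textit{IEEE Control Syst. Mag.} \textbf{25}, no. 4, 48 (2005).

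\bibitem{embedded} F.V. Atkinson and W.N. Everitt, \textit{Proc. Roy. Soc. Edinburgh A} \textbf{80}, 57 (1978); W. Liu, arXiv:1709.05611; J. Chu, W. Liu and K. Lyu, arXiv:2609.03224.

\bibitem{bhy} E. Bianchi, L. Hackl and N. Yokomizo, arXiv:1709.00427; G. De Palma and L. Hackl, arXiv:2107.11064.

\bibitem{bm} S.L. Braunstein, \textit{Phys. Rev. A} \textbf{71}, 055801 (2005).

\bibitem{ab} A. Avila and J. Bochi, \textit{Israel J. Math.} \textbf{131}, 125 (2002).

\bibitem{nf} B. Sz.-Nagy and C. Foias, \textit{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, Amsterdam (1970).

\bibitem{kl} T. Kennedy and E.H. Lieb, \textit{Phys. Rev. Lett.} \textbf{59}, 1309 (1987).

\bibitem{km} N.N. Bogoliubov and Y.A. Mitropolsky, \textit{Asymptotic Methods in the Theory of Non-Linear Oscillations}, Gordon and Breach, New York (1961).

\bibitem{ags} G. Adesso, D. Girolami and A. Serafini, \textit{Phys. Rev. Lett.} \textbf{109}, 190502 (2012).

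\bibitem{wep} M.M. Wolf, J. Eisert and M.B. Plenio, \textit{Phys. Rev. Lett.} \textbf{90}, 047904 (2003).
\end{thebibliography}

\end{document}
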